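\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\veps}{\varepsilon}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\begin{document}

\title{\textbf{On $k$-universal and classic $k$-universal quadratic lattices over valuation rings of arbitrary rank}}
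\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cO$ be the valuation ring of a maximally complete field, or more generally of a valued field over which every quadratic polynomial takes a value of maximal valuation. For every $k\ge1$ we classify the $k$-universal and the classic $k$-universal quadratic lattices over $\cO$. More generally, we decide when a lattice represents all $k$-ary lattices allowed by its scale and its norm group. The value group, the residue field, the characteristic and the valuation of $2$ are arbitrary. The criterion is a single family of inequalities for Witt indices over the residue field. When that field is finite, it becomes a dimension count.
\end{abstract}

\section{Introduction}

The study of universal quadratic forms under that name begins with Dickson \cite{Dic29}. Forms representing all forms in $k$ variables were called $k$-universal by Kim, Kim and Raghavan \cite{KKR97}. Over a number field, the first step towards finding such forms is to solve the same problem over the completions. For non-dyadic local fields this was done by Xu and Zhang \cite{XZ22} when $k=1$, and by He, Hu and Xu \cite{HHX22} in general. The case $k=1$ was settled over $\Z_p$ by Earnest and Gunawardana \cite{EG21}, and over all finite extensions of $\Q_2$ by Beli \cite{Bel20}.

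When $2$ is not a unit there are two problems, since one may test either with all integral forms or only with the classic ones. He and Hu \cite{HH22a} solved both over unramified extensions of $\Q_2$. They obtained lists of conditions on Jordan splittings from O'Meara's representation theorem \cite{OM58}. Ramified extensions of $\Q_2$ were treated in \cite{HH22b} (integral case) and \cite{He22} (classic case), by means of bases of norm generators and Beli's representation theorem \cite{Bel19}. Hermitian lattices are studied in \cite{HL26}.

\medskip

These classifications of quadratic lattices concern finite extensions of $\Q_p$. In this paper we extend them in two directions at once. First, the valuation need not be discrete or of rank one, and nothing is assumed about the residue field or the characteristic. Second, we allow any scale and any norm group, so that the integral and the classic problems become two cases of one theorem. Our only hypothesis on the valued field $(F,v)$ is the following.
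\begin{enumerate}
\item[(M)] \emph{For every $f\in F[X_1,\dots,X_n]$ of degree $\le2$, the set $\{v(f(x))\mid x\in F^n\}$ has a largest element, possibly $\infty$.}
\end{enumerate}
This is a quadratic variant of the extremality condition studied in \cite{AKP12}. It holds for all henselian fields of residue characteristic $\ne2$ and for all maximally complete fields (Lemma~\ref{M}). The latter include complete discretely valued fields, Hahn series fields, and $n$-dimensional local fields with their valuation of rank $n$. For general henselian fields our criterion is false (Remark~\ref{sharp}).

We do not use the representation theorems quoted above. Our tools are the $p$-adic norms of Goldman and Iwahori \cite{GI63} and the residue forms of Springer \cite{Spr55}, in the graded version of Elomary and Tignol \cite{ET11}. The weighted bases below are those of Gross and Keating \cite{GK93}, and our adapted bases play the role of the optimal bases of Ikeda and Katsurada \cite{IK18}. Refinements of universality for spaces over non-dyadic complete discretely valued fields are considered by Cassady \cite{Cas24}.

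\medskip

\noindent{\bf Notation and terminology.} Let $F$ be a field with a nontrivial valuation $v$, value group $\Gamma$, valuation ring $\cO$, maximal ideal $\fm$ and residue field $\kappa$. Except in Lemma~\ref{M} and Remark~\ref{sharp}, we assume (M). An inequality involving $v(S)$, for a set $S\subseteq F$, is required of all elements of $S$.

The polar form of a quadratic form $Q$ is $b(x,y)=Q(x+y)-Q(x)-Q(y)$. Degenerate forms are allowed. For a quadratic space $V$, the kernel $V^\perp$ of $b$ is the \emph{polar radical}, and $\rad V=\{x\in V^\perp\mid Q(x)=0\}$ is the \emph{radical}. We call $V$ \emph{nonsingular} if $V^\perp=0$ and \emph{nondefective} if $\rad V=0$. We write $i(V)$ for the common dimension of the maximal subspaces on which $Q$ vanishes (see \cite[\S\S7--8]{EKM08}).

A \emph{lattice} is a free $\cO$-module $L$ of finite rank with a quadratic form on $FL$. It \emph{represents} a lattice $N$ if some linear map $N\to L$ preserves the forms. It is \emph{integral} if $Q(L)\subseteq\cO$. When $2\ne0$, it is \emph{classic} if $b(L,L)\subseteq2\cO$. An integral (resp.\ classic) lattice is \emph{$k$-universal} (resp.\ \emph{classic $k$-universal}) if it represents all such lattices of rank $k\ge1$. Testing only with nondegenerate lattices gives the same notions (Remark~\ref{nondeg}). We write $H$ for the lattice with form $xy$, and $N^-$ for $N$ with its form negated.

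\begin{defn}\label{def}
Let $j\in\Gamma$ and $\fb=\{c\in F\mid v(c)\ge j\}$. Let $L$ be a lattice with $b(L,L)\subseteq\fb$. Then $\fg=Q(L)+\fb$ is an additive group. A lattice $N$ is \emph{admissible} if $b(N,N)\subseteq\fb$ and $Q(N)\subseteq\fg$. We say that $L$ is \emph{$(k,j)$-universal} if it represents every admissible lattice of rank $k$.
\end{defn}

Every lattice represented by $L$ is admissible. For $\fb=b(L,L)$, the group $\fg$ is the norm group of \cite[\S93A]{OM00}. An integral lattice is $k$-universal if and only if it is $(k,0)$-universal. A classic lattice $L$ is classic $k$-universal if and only if $Q(L)+2\cO=\cO$ and $L$ is $(k,v(2))$-universal.

\newpara\label{inv} A \emph{weighted basis} of a lattice $L$ is a basis $e_1,\dots,e_n$ together with $a_1,\dots,a_n\in\Gamma\cup\{\infty\}$ such that
\[
v(Q(e_i))\ge a_i\,,\qquad 2v(b(e_i,e_l))\ge a_i+a_l\qquad\text{for all }i,l\,.
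\]
The weight of $x=\sum c_ie_i$ is $\mu(x)=\min_i(2v(c_i)+a_i)$. Put $L_{>t}=\{x\in L\mid\mu(x)>t\}$.

Let $t\in\Gamma$ and $\gamma\in\Gamma/2\Gamma$, and choose $c$ with $v(c)\in\gamma$. For each $i$ with $a_i\le t$ and $a_i\in\gamma$, choose a multiple $e_i'$ of $e_i$ of weight $v(c)$. The form $c^{-1}Q(\sum X_ie_i')$ has coefficients in $\cO$. Its reduction is a quadratic space $V^t_\gamma$ over $\kappa$, well defined up to similarity. A vector $x\in L$ with $\mu(x)\le t$ and $\mu(x)\in\gamma$ has a \emph{leading term} in $V_\gamma^t$, defined up to a scalar: rescale $x$ to weight $v(c)$ and reduce its coordinates $X_i$. We put
\[
h_t=\sum_\gamma i(V_\gamma^t)\,.
\]
The weighted basis is \emph{adapted} if all the $V^t_\gamma$ are nondefective. Every lattice has an adapted basis (Proposition~\ref{adapted}).

Let $L$ and $j$ be as in Definition~\ref{def}, and fix any adapted basis. For $t\ge j$ we define the following.
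\begin{enumerate}
\item[(a)] $S_t$ is the set of classes in $\Gamma/2\Gamma$ that meet the interval $[j,t]$.
\item[(b)] $Z^t_\gamma\subseteq (V^t_\gamma)^\perp$ is spanned by the leading terms of the $z\in L$ with $\mu(z)\le t$, $\mu(z)\in\gamma$ and $2v(b(z,L))>\mu(z)+t$.
\item[(c)] For an integer $a\ge0$, $\omega^t_\gamma(a)$ is the minimum of $i(B)$ over all quadratic spaces $B\supseteq V^t_\gamma$ over $\kappa$ with $\dim B/V^t_\gamma=a$ and $Z^t_\gamma\subseteq B^\perp$.
\item[(d)] $W_t=\{w\in L\mid 2v(b(w,e_i))>t+\min(a_i,t)\text{ for all }i\}$.
\item[(e)] $\tau_j=0$. For $t>j$, $\tau_t$ is the largest number of vectors $w_i\in W_t$ that are linearly independent in $L/(\fm L+L_{>t})$ and such that $\pi^{-1}\sum\cO w_i$ is admissible for some nonzero $\pi\in\fm$.
\end{enumerate}
We shall see that $\tau_t\le\sum_\gamma\dim Z_\gamma^t$. In particular $Z^t_\gamma$ and $\tau_t$ vanish if $\operatorname{char}\kappa\ne2$.

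\begin{thm}\label{main}
The lattice $L$ is $(k,j)$-universal if and only if
\begin{equation}\label{crit}
\sum_{\gamma\in S_t}\omega^t_\gamma(k_\gamma)\ge k
\end{equation}
for every $t\ge j$ and every family $(k_\gamma)_{\gamma\in S_t}$ of nonnegative integers, almost all zero, with $\sum k_\gamma\ge k-\tau_t$.
\end{thm}
\begin{proof}
The two implications are Propositions~\ref{suff} and \ref{nec}.
\end{proof}

The numbers $\omega^t_\gamma(a)$ belong to the theory of quadratic forms over $\kappa$. Some such input is unavoidable, because the reduction of a $k$-universal lattice is a $k$-universal space over $\kappa$. In Section~\ref{sec5} we evaluate them for the most common residue fields and prove the next two theorems.

\begin{thm}\label{num}
Suppose that, for some integer $u$, every anisotropic space over $\kappa$ lies in a nonsingular anisotropic space of dimension $u$. Then $L$ is $(k,j)$-universal if and only if, for every $t\ge j$ with $h_t<k$, the set $S_t$ is finite and
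\[
\sum_{\gamma\in S_t}\big(\dim V_\gamma^t+\dim Z_\gamma^t-u\big)\ge k+\tau_t-1\,.
\]
If instead $\kappa$ has characteristic $2$, has no separable quadratic extension, and $u=[\kappa:\kappa^2]$ is finite, the same holds with the terms $\dim Z^t_\gamma$ omitted.
\end{thm}

The first hypothesis holds with $u=2$ for finite fields, and with $u=4$ for $p$-adic fields. The two cases together cover all perfect fields of characteristic $2$.

Over a local field the term $\tau_t$ can be removed. For $j=0$ and $j=v(2)$, the following statement replaces the lists of cases in \cite{HH22a,HH22b,He22}.

\begin{thm}\label{local}
Let $F$ be a non-archimedean local field of any characteristic, with $\Gamma=\Z$ and $\fm=\pi\cO$. Let $j\ge0$, $b(L,L)\subseteq\fm^j$ and $Q(L)+\fm^j=\cO$. Put
\[
L_0=L\,,\qquad L_{s+1}=\{x\in L_s\mid v(Q(x))>s,\ v(b(x,L_s))>s\}\,,
\]
and let $V_s=L_s/L_{s+1}$, with the form $\pi^{-s}Q$. Let $\rho_s=\dim V_s+1$ if some $z\in L$ satisfies $v(Q(z))=s<v(b(z,L))$, and $\rho_s=\dim V_s$ otherwise.

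Then $L$ is $(k,j)$-universal if and only if $\rho_j\ge k+1$ and, for every $t>j$,
\[
\rho_t+\rho_{t-1}\ge k+3\qquad\text{or}\qquad i(V_t)+i(V_{t-1})\ge k\,.
\]
\end{thm}

The step from $L_s$ to $L_{s+1}$ is a transformation of the kind introduced by Watson \cite{Wat62}. For $k\ge3$ the second alternative implies the first.

\section{Residue forms of quadratic spaces}\label{sec2}

A vector of a quadratic space is called \emph{smooth} if it is isotropic and lies outside the polar radical.

\begin{lemma}\label{field}
Let $V$ be a quadratic space over any field, and suppose that $V$ contains a smooth vector.
\begin{enumerate}
\item The smooth vectors span $V$.
\item Let $K$ be a subspace with $\dim V/(K+\rad V)\le i(V/\rad V)$, and let $\lambda$ be a nonzero linear form vanishing on $K$. Then there is an isotropic vector $u$ with $\lambda(u)\ne0$ and $b(u,K)\ne0$.
\end{enumerate}
\end{lemma}
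\begin{proof}
Let $l$ be smooth. Complete it to a hyperbolic pair $l,l'$, with orthogonal complement $D$. The vectors $l$ and $l'+x-Q(x)l$, for $x\in D$, are smooth and span $V$. This gives (1).

For (2), take $l$ in $K$ if possible. One of the vectors just listed, say $u$, has $\lambda(u)\neq0$. If $l\in K$, then $u\ne l$ and so $b(u,l)=1$. Otherwise the image $K'$ of $K$ in $V'=V/\rad V$ is anisotropic. Let $X\subseteq V'$ be a maximal totally isotropic subspace containing the image of $u$. By the dimension hypothesis, $V'=X\oplus K'$. As $u$ is orthogonal to $X$ but not to $V'$, it is not orthogonal to $K'$.
\end{proof}

\begin{lemma}\label{M}
Condition {\rm(M)} holds if $F$ is maximally complete, or if $F$ is henselian and $\operatorname{char}\kappa\ne2$.
\end{lemma}
\begin{proof}
Write the polynomial as $x\mapsto Q(r+x)$, $x\in U$, for a quadratic form $Q$ on $U\oplus Fr$. We may assume that it has no zero. Then there is no smooth vector, by Lemma~\ref{field}, and the radical lies in $U$. Dividing by the radical, we may assume $Q$ anisotropic. In both cases $F$ is henselian, so $2v(b(x,y))\ge v(Q(x))+v(Q(y))$. Hence $v\circ Q$ satisfies the ultrametric inequality.

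If $2$ is a unit, take $r$ orthogonal to $U$. Then $Q(r+x)=Q(r-x)$, so $v(Q(r))=v(Q(2r))\ge v(Q(r+x))$.

If $F$ is maximally complete, every chain of cosets of $\cO$-submodules of $F$ has a common point. By induction on the dimension, suppose that $U$ has a basis in which $v\circ Q$ is the minimum of its values on the components. The nonempty sets $\{x\in U\mid v(Q(r+x))\ge s\}$ form a chain of products of such cosets. A common point $x_0$ gives the maximum, and adding $r+x_0$ to the basis continues the induction.
\end{proof}

\newpara\label{norms} It is convenient to have an immediate successor for each $t\in\Gamma$. We therefore order $\widetilde\Gamma=\Gamma\oplus\Z\veps$ lexicographically, so that $\veps$ is its least positive element.

A \emph{norm} on a finite dimensional $F$-space $U$ is a function of the form $\nu(\sum c_ix_i)=\min_i(2v(c_i)+m_i)$, where $(x_i)$ is a basis and $m_i\in\widetilde\Gamma$. We call $\nu(x)$ the weight of $x$, and $(x_i)$ a \emph{splitting basis}. The filtrations by $v$ and $\nu$ give a graded ring $\gr F$, whose nonzero homogeneous elements are invertible, and a graded $\gr F$-module $\gr U$. The usual linear algebra applies to graded submodules, which we simply call subspaces. We write $\bar x\in\gr U$ for the leading term of $x\ne0$.

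A basis is splitting exactly when its leading terms are linearly independent, and every family with independent leading terms extends to a splitting basis. The dual space has the norm $\nu^*(\ell)=\min_{x\ne0}(2v(\ell(x))-\nu(x))$. The dual of a splitting basis splits $\nu^*$, with the opposite weights, and $\nu^{**}=\nu$.

\begin{lemma}\label{elim}
Let $Y$ be a free $\cO$-module of finite rank and $\varphi:Y\to U$ a linear map to a normed space. Then $Y$ has a basis whose nonzero images have independent leading terms.
\end{lemma}
\begin{proof}
Assume $\varphi\ne0$. Take a basis $(y_i)$ of $Y$ and a splitting basis $(x_l)$ of $U$. Choose $(i,l)$ so that the $x_l$-component of $\varphi(y_i)$ has least weight. Subtracting $\cO$-multiples of $y_i$, we remove the $x_l$-components from the images of the other basis vectors. The leading term of $\varphi(y_i)$ involves $\bar x_l$, so we conclude by induction.
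\end{proof}

\newpara\label{gauge} A norm $\nu$ on a quadratic space $U$ is a \emph{gauge} if
\[
v(Q(x))\ge\nu(x)\,,\qquad 2v(b(x,y))\ge\nu(x)+\nu(y)\qquad(x,y\in U)\,.
\]
It suffices to check this on a splitting basis. A gauge induces a quadratic form on $\gr U$. The vector $\bar x$ is isotropic when the first inequality is strict, and $\bar x$ is orthogonal to $\bar y$ when the second is strict.

A subspace $G\subseteq\gr U$ is the orthogonal sum of its parts $G_\gamma$ with degrees in $\gamma\in\Gamma/2\Gamma$ and its part $G_*$ with degrees outside $\Gamma$. We identify $G_\gamma$ with any one of its homogeneous components, which is a quadratic space over $\kappa$ as in (\ref{inv}). Let $i(G)$ be the largest dimension of a totally isotropic (graded) subspace. Then
\begin{equation}\label{index}
i(G)=\sum_\gamma i(G_\gamma)+i(G_*)\,,\qquad 2\,i(G_*)\ge\dim G_*\,.
\end{equation}
The inequality holds because the degrees with positive $\veps$-coefficient give a totally isotropic subspace, and so do those with negative coefficient.

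Let $E$ be a lattice, $\nu$ a gauge on $FE$ and $t\in\Gamma$. Put $E_{>t}=\{x\in E\mid\nu(x)>t\}$. Let $G(E,\nu,t)$ be the span of the $\bar x$ with $x\in E$ and $\nu(x)\le t$. By Lemma~\ref{elim}, some basis of $E$ splits $\nu$. The leading terms of its members of weight $\le t$ form a basis of $G(E,\nu,t)$. It follows that each nonzero homogeneous element of $G(E,\nu,t)$ is a multiple of some $\bar x$ with $x\in E$ and $\nu(x)\le t$, and that
\begin{equation}\label{dim}
\dim G(E,\nu,t)=\dim_\kappa E/(\fm E+E_{>t})\,.
\end{equation}

Given a weighted basis of $L$, let $\mu_t$ be the gauge on $FL$ in which $e_i$ has weight $\min(a_i,t+\veps)$. The parts of $G(L,\mu_t,t)$ are the spaces $V_\gamma^t$ of (\ref{inv}), and the two meanings of $L_{>t}$ agree. Moreover,
\begin{equation}\label{W}
W_t=\{w\in L\mid 2v(b(w,x))\ge t+\veps+\mu_t(x)\text{ for all }x\in FL\}\supseteq L_{>t}\,.
\end{equation}

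\begin{lemma}\label{hensel}
Let $\nu$ be a gauge on $U$. Every smooth homogeneous vector of $\gr U$ of degree $s\in\Gamma$ has a lift $u$ for which there is $u'\in U$ with
\[
Q(u)=Q(u')=0\,,\qquad\nu(u)=\nu(u')=v(b(u,u'))=s\,.
\]
The orthogonal projection onto $Fu+Fu'$ does not lower weights.
\end{lemma}
\begin{proof}
Let $f=\alpha X^2+X+\beta$ with $\alpha\in\cO$ and $\beta\in\fm$. Choose $c$ with $v(f(c))$ maximal. Then $f(c)\in\fm$, and $f'(c)^2=1-4\alpha\beta+4\alpha f(c)$ is a unit. Newton's step produces the value $\alpha f(c)^2/f'(c)^2$, so maximality forces $f(c)=0$. If $c\notin\fm$, then $\alpha c$ is a unit and the other root $\beta/(\alpha c)$ lies in $\fm$. So $f$ has a root in $\fm$.

Now take any lift $u_0$, and $y$ with $\nu(y)=v(b(u_0,y))=s$. By the above, $u=u_0+cy$ is isotropic for some $c\in\fm$. Put $u'=y-Q(y)b(u,y)^{-1}u$. The projection sends $x$ to $(b(x,u')u+b(x,u)u')/b(u,u')$, which has weight $\ge\nu(x)$.
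\end{proof}

\begin{prop}\label{adapted}
Every lattice $L$ has an adapted basis.
\end{prop}
\begin{proof}
Suppose that $L=P\oplus R$, that $P$ has an adapted basis with weights $\le t$, and that giving weight $t$ to a basis of $R$ defines a gauge $\nu$ on $FL$. This holds with $P=0$ and $t$ small. If $R\ne0$, we show how to finish or to enlarge $P$. Note that all vectors of $FP$ of weight $\ge t$ lie in $P$.

By repeated use of Lemma~\ref{hensel}, $FP=U\perp A$ and $\gr FP=\gr U\perp\gr A$. Here $U$ is an orthogonal sum of planes as in that lemma, and $v\circ Q=\nu$ on $A$. From each basis vector $r$ of $R$ subtract its projection on $U$, which has weight $\ge t$. Next choose $p\in A$ with $v(Q(r+p))$ maximal, by (M). We have $\nu(p)\ge t$, since otherwise $v(Q(r+p))=\nu(p)<t\le v(Q(r))$. Replace $r$ by $r+p$. We still have a splitting basis of $L$, and now
\[
b(r,U)=0\,,\qquad v(Q(r))\ge v(Q(r+p))\quad\text{for all }p\in A\,.
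\]

Let $t'\ge t$ be the minimum of all $v(Q(r))$, $v(b(r,r'))$ and $2v(b(r,e_i))-a_i$. Here $r,r'$ run over the basis of $R$, and $e_i$ over that of $P$. Give every $r$ the weight $t'$. If $t'=\infty$, the basis is adapted.

Otherwise we have a new gauge. The radical of $\gr FL$ meets $\gr FP$ trivially, and its degrees lie in $t'+2\Gamma$. We claim that its dimension is less than the rank of $R$. If not, then for each $r$ there is $\xi\in\gr FP$ of degree $t'$ with $\bar r+\xi$ in the radical. This $\xi$ is orthogonal to $\gr U$, so it lies in $\gr A$. If $\xi=\bar p\ne0$ with $p\in A$, then $v(Q(r))=t'<v(Q(r+p))$, which is impossible. So every $\bar r$ lies in the radical, contrary to the definition of $t'$. This proves the claim.

Lift a basis of the radical in degree $t'$ to $L$. These lifts, the basis of $P$ and some of the vectors $r$ form a splitting basis of $L$. Add these vectors $r$ to $P$, and let the lifts span the new $R$. The enlarged basis of $P$ is adapted.
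\end{proof}

\section{Obstructions to representability}\label{sec3}

Let $L$ and $N$ be lattices and put $E=L\perp N^-$. For a gauge $\nu$ on $FE$ and $t\in\Gamma$, define
\[
h(\nu,t)=i(G(E,\nu,t))\,,\qquad d(\nu,t)=\dim_\kappa E/(L+\fm E+E_{>t})\,.
\]
We call $(\nu,t)$ an \emph{obstruction} if $h(\nu,t)<d(\nu,t)$. Our aim is to show that $L$ fails to represent $N$ exactly when there is an obstruction compatible with a given adapted basis of $L$.

\begin{lemma}\label{obs}
If some linear map $f:N\to L$ satisfies $v(Q(f(n))-Q_N(n))>t$ for all $n\in N$, then $(\nu,t)$ is not an obstruction.
\end{lemma}
\begin{proof}
The graph $Y\subseteq E$ of $f$ satisfies $Y+L=E$ and $v(Q(Y))>t$. Take a basis of $Y$ with independent leading terms. At least $d(\nu,t)$ of its members have weight $\le t$. Their leading terms span a totally isotropic subspace of $G(E,\nu,t)$.
\end{proof}

\begin{prop}\label{lift}
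Let $E$ be any lattice with an adapted basis $(e_i)$, with weights $a_i$ and indices $h_t$. Let $p:E\to C$ be a linear map to a finite dimensional $\kappa$-space, and put $C_t=p(E_{>t})$. Suppose that $\dim C/C_t\le h_t$ for all $t\in\Gamma$.

Then $E$ has a submodule $Y$ with $Q(Y)=0$ and $p(Y)=C$.
\end{prop}
\begin{proof}
We use induction on the rank. The space $C_t$ is spanned by the $p(e_i)$ with $a_i>t$. If $C_t=C$ for all $t$, the basis vectors of infinite weight span a suitable $Y$.

Otherwise, choose a nonzero linear form $\lambda$ on $C$ that vanishes on every $C_t\ne C$. This is possible since these spaces form a chain. Let $s$ be the least weight with $h_s>0$. After scaling the form we may assume $s=0$. By hypothesis the $p(e_i)$ with $a_i\ge0$ span $C$.

We may multiply a basis vector of negative weight by a scalar in $\cO$, provided that its weight stays $\le0$. Indeed, for $t<0$ the residue spaces remain anisotropic and $C_t=C$, while for $t\ge0$ neither the residue spaces nor $C_t$ change. So we may assume that no negative weight lies in $2\Gamma$.

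Let $E^\circ$ be spanned by the $e_i$ with $a_i\ge0$, and let $D$ be the quadratic space $E^\circ/\fm E^\circ$. Its radical is spanned by the $e_i$ with $a_i>0$, and $i(D/\rad D)=h_0>0$. Let $K$ be the kernel of the surjection $D\to C$. Then $\dim D/(K+\rad D)=\dim C/C_0\le h_0$. Apply Lemma~\ref{field}, and then Lemma~\ref{hensel} for the gauge giving weight $0$ to the whole basis of $E^\circ$. We get a hyperbolic pair $u,u'\in E^\circ$ such that $\lambda(p(u))\ne0$ and $u$ is not orthogonal to $K$ in $D$.

The vectors $u,u'$ have weight $0$ and can replace two basis vectors of weight $0$. Consider the projection of another basis vector $e_i$ on $Fu+Fu'$. It has weight $\ge a_i$. If $a_i\ge0$ it lies in $\cO u+\cO u'$, and if $a_i>0$ it lies in $\fm u+\fm u'$. If $a_i<0$, its weight exceeds $a_i$, since $a_i\notin2\Gamma$. Should that weight be negative, we rescale $e_i$ to make it $0$; then $a_i$ remains negative.

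Subtracting these projections, we obtain $E=(\cO u+\cO u')\perp E'$ with an adapted basis of $E'$. For $t\ge0$, the lattice $E'$ has index $h_t-1$, and $p(E'_{>t})=C_t$.

We check the hypothesis for the map $p':E'\to C'=C/\kappa p(u)$. Since $K\not\subseteq u^\perp$ in $D$, the hyperplane $u^\perp$ maps onto $C$. Hence $p'(E'\cap E^\circ)=C'$, which settles $t<0$. For $t\ge0$, either $C_t=C$ and there is nothing to prove, or $p(u)\notin C_t$ and the codimension drops by one. The induction hypothesis now gives $Y'\subseteq E'$, and we take $Y=\cO u+Y'$.
\end{proof}

We return to $E=L\perp N^-$. The next lemma raises the weight of a vector of $L$ without destroying an obstruction. It does so in a single step, which is why $\Gamma$ need not be discrete.

\begin{lemma}\label{move}
Let $(\nu,t)$ be an obstruction. Let $u\in L$ and $m\in\widetilde\Gamma$ satisfy $\nu(u)<m\le t+\veps$ and $v(Q(u))\ge m$. Then there is an obstruction $(\nu',t)$ such that $\nu'(u)=m$, and such that $\nu'(x)\ge r$ whenever $\nu(x)\ge r$ and $2v(b(x,u))\ge r+m$.
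\end{lemma}
\begin{proof}
Take a splitting basis containing $u$, and consider $2v(b(x,u))-\nu(x)$ for its members $x$. For $x=u$ this exceeds $m$.

If it is always $\ge m$, put $u'=0$ and let $X$ be the span of the basis vectors other than $u$. Otherwise let $u'$ be a basis vector at which it is least. Subtracting multiples of $u'$, make the basis vectors other than $u,u'$ orthogonal to $u$. The basis still splits $\nu$. Let $X$ be the span of these other vectors. In both cases $\bar u$ is isotropic and orthogonal to $\gr X$ with respect to $\nu$.

Define $\nu'$ by keeping the weights on $X$, raising that of $u$ to $m$ and, if $u'\ne0$, lowering that of $u'$ to $2v(b(u,u'))-m$. This is a gauge. If $u'\ne0$, then with respect to $\nu'$ the vector $\bar u'$ is isotropic, and its orthogonal space is spanned by $\gr X$ and $\bar u'$.

Write vectors as $x=x_0+cu+c'u'$ with $x_0\in X$. If $\nu(x)\ge r$, then $\nu'(x_0)\ge r$ and $\nu'(cu)\ge r$. Suppose also that $2v(b(x,u))\ge r+m$ and $u'\neq0$. Then $c'b(u',u)=b(x,u)-2cQ(u)$ gives $\nu'(c'u')\ge r$. This proves the last assertion of the lemma.

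If $x\in E$ and $\nu'(x)>t$, then $c\in\cO$, because $m\le t+\veps$. Also $\nu(x-cu)>t$. Since $u\in L$, we get $d(\nu',t)\ge d(\nu,t)$.

It remains to show that $h(\nu',t)\le h(\nu,t)$. Let $T\subseteq G(E,\nu',t)$ be totally isotropic. Let $T_0\subseteq T$ be the subspace on which the $\bar u$-coordinate vanishes, and $T_1$ its projection to $\gr X$. Then $T_1$ is totally isotropic. The projection has a kernel only if $u'\ne0$ and $\bar u'\in T$, and in that case $T_0=T$. Hence $\dim T_1\ge\dim T-1$.

Up to a scalar, a nonzero homogeneous element of $T_1$ is $\bar x_0$, for some $x\in E$ with
\[
\nu'(x)=\nu(x_0)\le t\,,\qquad \nu'(cu)>\nu'(x)\,.
\]
If $c\notin\cO$, replace $x$ by $c^{-1}x\in E$. Its weight is less than $m$, hence still $\le t$. So we may assume $c\in\cO$. Then $x-cu$ lies in $E$, and its leading term for $\nu$ is $\bar x_0$. Therefore $T_1\subseteq G(E,\nu,t)$. As $\nu(u)\le t$, adding $\bar u$ to $T_1$ gives a totally isotropic subspace of $G(E,\nu,t)$ of dimension $\ge\dim T$.
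\end{proof}

\begin{thm}\label{rep}
Fix an adapted basis of $L$. Then $L$ fails to represent $N$ if and only if there is an obstruction $(\nu,t)$ with $\nu\ge\mu_t$ on $FL$.
\end{thm}
\begin{proof}
An obstruction excludes a representation by Lemma~\ref{obs}. Conversely, suppose that $N$ is not represented. Then no $Y\subseteq E$ with $Q(Y)=0$ maps onto $C=N/\fm N$. Indeed, such a $Y$ would map onto $N$ by Nakayama's lemma, and so would contain the graph of a representation.

Thus the hypothesis of Proposition~\ref{lift} fails at some $t$, for an adapted basis of $E$. Truncating the weights of that basis at $t+\veps$ gives an obstruction $(\nu,t)$.

Now run through the basis vectors $e_i$ of $L$, with $m_i=\min(a_i,t+\veps)$. Whenever $\nu(e_i)<m_i$, apply Lemma~\ref{move} to $e_i$ and $m_i$. The inequalities $\nu(e_l)\ge m_l$ already achieved are preserved, because $2v(b(e_l,e_i))\ge m_l+m_i$. At the end $\nu\ge\mu_t$ on $FL$.
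\end{proof}

\section{Classification of $(k,j)$-universal lattices}\label{sec4}

In this section we prove Theorem~\ref{main}. We keep the notation of Definition~\ref{def} and (\ref{inv}). When $t\ge j$ is fixed, we omit it from $V_\gamma^t$, $Z_\gamma^t$ and $\omega^t_\gamma$.

\begin{lemma}\label{low}
Let $t\ge j$ and $w\in W_t$.
\begin{enumerate}
\item If $x\in L$ and $\mu(x)<j$, then $v(Q(x))=\mu(x)$. If $\gamma\notin S_t$, then $V_\gamma$ is anisotropic.
\item If $x\in\fm L$ and $v(Q(w+x))>j$, then $w+x\in L_{>j}$.
\item If $Q(\pi^{-1}w)\in\fg$ for some nonzero $\pi\in\fm$, then $w\in\fm L+L_{>j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A residue space that involves only weights $<j$ has zero polar form, since $b(L,L)\subseteq\fb$. Being nondefective, it is anisotropic.

(2) By (1), $\mu(w+x)\ge j$. If $a_i\le j$, then $2v(b(w+x,e_i))>j+a_i$. So if $\mu(w+x)=j$, the leading term of $w+x$ is a nonzero vector in the radical of $V^j_{j+2\Gamma}$. This is impossible.

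(3) Choose $x\in L$ with $Q(w)-\pi^2Q(x)\in\pi^2\fb$. Modulo $\pi\fb$ we have $Q(w+\pi x)\equiv\pi^2b(x,x)\equiv0$. Now apply (2).
\end{proof}

\begin{lemma}\label{dual}
Let $t\ge j$.
\begin{enumerate}
\item For each $\gamma\in S_t$ there is $s_\gamma\in\gamma\cap[j,t]$ with the following property. Every linear form on $V_\gamma$ that vanishes on $Z_\gamma$ is induced, in degree $s_\gamma$, by $b(x,\cdot)$ for some $x\in L$ with
\begin{equation}\label{pair}
2v(b(x,l))\ge s_\gamma+\mu_t(l)\qquad\text{for all }l\in FL\,.
\end{equation}
\item $\tau_t\le\sum_\gamma\dim Z_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{elim} to the map $x\mapsto b(x,\cdot)$ from $L$ to the dual of $(FL,\mu_t)$. Extend the nonzero images to a splitting basis and pass to the dual basis. We obtain a basis $(x_i)$ of $L$ and a splitting basis $(z_i)$ of $FL$ with $b(x_i,z_l)=0$ for $i\ne l$ and $b(x_i,z_i)\in\{0,1\}$.

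The $\bar z_i$ with $\mu_t(z_i)\in\gamma$ form a basis of $V_\gamma$. Call such an index \emph{good} if $b(x_i,z_i)=1$ and $-\mu_t(z_i)\le t$. If it is not good, then $2v(b(z_i,L))>\mu_t(z_i)+t$. This inequality is unaffected by rescaling $z_i$, and a multiple of $z_i$ in $L\setminus\fm L$ has weight $\le t$. Hence $\bar z_i\in Z_\gamma$.

(1) Choose $s_\gamma\in\gamma\cap[j,t]$ with $s_\gamma\ge-\mu_t(z_i)$ for all good indices belonging to $\gamma$. For such an index take $c_i\in\cO$ with $2v(c_i)=s_\gamma+\mu_t(z_i)$. Then $c_ix_i$ satisfies \eqref{pair}, and it induces a nonzero multiple of the $i$-th coordinate on $V_\gamma$. Every linear form vanishing on $Z_\gamma$ is a combination of these coordinates.

(2) If $w\in W_t$ and $i$ is good, the $x_i$-coordinate $b(w,z_i)$ of $w$ lies in $\fm$, by \eqref{W}. So the image of $W_t$ in $L/\fm L$ has codimension at least $\sum(\dim V_\gamma-\dim Z_\gamma)$. Since $W_t\supseteq L_{>t}$, its image in $L/(\fm L+L_{>t})$ has the same codimension. The latter space has dimension $\sum\dim V_\gamma$.
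\end{proof}

\begin{prop}\label{suff}
If the inequalities \eqref{crit} hold, then $L$ is $(k,j)$-universal.
\end{prop}
\begin{proof}
Suppose that an admissible lattice $N$ of rank $k$ is not represented. Let $(\nu,t)$ be as in Theorem~\ref{rep}, and write $G=G(E,\nu,t)$ and $d=d(\nu,t)$. Thus $i(G)<d\le k$.

By admissibility we can choose, on a basis, a linear map $f:N\to L$ such that $Q\circ f-Q_N$ takes values in $\fb$. Lemma~\ref{obs} then shows that $t\ge j$.

Since $\nu\ge\mu_t$, the inclusion $L\subseteq E$ induces maps $V_\gamma\to G_\gamma$ that preserve the forms. They are injective because $V_\gamma$ is nondefective. Let $k_\gamma$ be the codimensions of their images. The natural map
\[
L/(\fm L+L_{>t})\longrightarrow E/(\fm E+E_{>t})
\]
has a cokernel of dimension $d$. If $\tau$ is the dimension of its kernel, \eqref{dim} gives
\begin{equation}\label{count}
d=\tau+\dim G_*+\sum_\gamma k_\gamma\,.
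\end{equation}

\medskip
\noindent{\bf Step 1.} \emph{We have $\tau\le\tau_t$.}

Lift a basis of the kernel to $w_1,\dots,w_\tau\in L$. After changing these by elements of $\fm L$, we have $w_i=r_i+n_i$ with $r_i\in E_{>t}$ and $n_i\in\fm N$. As $b(w_i,\cdot)=b(r_i,\cdot)$ on $FL$, \eqref{W} shows that $w_i\in W_t$.

Suppose $t=j$. The three elements $Q(r_i)$, $b(r_i,n_i+f(n_i))$ and $Q(n_i+f(n_i))$, computed in $E$, have valuation $>j$. Hence so has $Q(w_i+f(n_i))$. By Lemma~\ref{low}~(2), $w_i\in\fm L+L_{>j}$. Thus $\tau=0$.

Suppose $t>j$. Choose a nonzero $\pi\in\fm$ such that all $n_i$ lie in $\pi N$ and all elements of valuation $>t$ lie in $\pi^2\fb$. If $\fm$ is principal, a generator will do. If not, any $\pi$ of small enough positive valuation will do. For $c_i\in\cO$ we have
\[
Q\Big(\sum c_iw_i\Big)-Q_N\Big(\sum c_in_i\Big)=Q\Big(\sum c_ir_i\Big)\in\pi^2\fb\,.
\]
Since $N$ is admissible, so is $\pi^{-1}\sum\cO w_i$. Thus $\tau\le\tau_t$.

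\medskip
\noindent{\bf Step 2.} \emph{We have $i(G_\gamma)\ge\omega_\gamma(k_\gamma)$ for $\gamma\in S_t$, and $i(G_\gamma)\ge k_\gamma$ for $\gamma\notin S_t$.}

Let $z$ be as in the definition of $Z_\gamma$. As $b(z,E)=b(z,L)$, we have $2v(b(z,y))>\mu(z)+\nu(y)$ for all $y\in E$ of weight $\le t$. So $Z_\gamma\subseteq G_\gamma^\perp$, which gives the first assertion.

Let $\gamma\notin S_t$. The elements of $G_\gamma$ come from vectors $y\in E$ of weight $<j$. Since $b(E,E)\subseteq\fb$, the polar form of $G_\gamma$ is zero. Suppose $\bar y$ is anisotropic. As $Q(E)\subseteq\fg$, there is $l\in L$ with $Q(l)\equiv-Q(y)\pmod\fb$. By Lemma~\ref{low}~(1), $\mu(l)=\nu(y)$, and so $\bar y+\bar l\in\rad G_\gamma$. Hence $G_\gamma=V_\gamma+\rad G_\gamma$, which gives the second assertion.

\medskip
\noindent{\bf Step 3.} Put $c=\dim G_*+\sum_{\gamma\notin S_t}k_\gamma$. By \eqref{index} and Step 2,
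\[
\sum_{\gamma\in S_t}\omega_\gamma(k_\gamma)+\lceil c/2\rceil\le i(G)<d\,.
\]
Adding a hyperbolic plane or a zero line to a space raises its index by one. So $\omega_\gamma(a+a')\le\omega_\gamma(a)+\lceil a'/2\rceil$. Increase one of the $k_\gamma$ with $\gamma\in S_t$ by $c+k-d$. The new family satisfies $\sum_{S_t}\omega_\gamma(k_\gamma)<k$. By \eqref{count} and Step 1, it also satisfies $\sum_{S_t}k_\gamma=k-\tau\ge k-\tau_t$. This contradicts \eqref{crit}.
\end{proof}

\begin{prop}\label{nec}
If one of the inequalities \eqref{crit} fails, then $L$ is not $(k,j)$-universal.
\end{prop}
\begin{proof}
Suppose that \eqref{crit} fails for $t$ and $(k_\gamma)$. The functions $\omega_\gamma$ are nondecreasing, so we may assume $\sum k_\gamma=k-\tau$, where $\tau=\min(k,\tau_t)$. For $\gamma\in S_t$, choose a space $B_\gamma=V_\gamma\oplus D_\gamma$ that attains $\omega_\gamma(k_\gamma)$. We view $V_\gamma$ in the degree $s_\gamma$ of Lemma~\ref{dual}.

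Let $N_\gamma$ be a free module with $N_\gamma/\fm N_\gamma=D_\gamma$. Choose a quadratic form $q_\gamma$ on $N_\gamma$, with values of valuation $\ge s_\gamma$, that induces the form of $D_\gamma$ in degree $s_\gamma$. By Lemma~\ref{dual} there is a linear map $f:N_\gamma\to L$ whose values satisfy \eqref{pair} and which induces the pairing $D_\gamma\times V_\gamma\to\kappa$ of $B_\gamma$.

Choose also $w_1,\dots,w_\tau$ and $\pi$ as in the definition of $\tau_t$. By Lemma~\ref{low}~(3), $w_i\in\fm L+L_{>j}$. Together with \eqref{pair}, this gives $b(f(N_\gamma),w_i)\subseteq\fm\fb$. Replacing $\pi$ by an element of $\fm$ of smaller valuation if necessary, we may assume that $b(f(N_\gamma),\pi^{-1}w_i)\subseteq\fb$ for all $\gamma$ and $i$. Now put
\[
N=\bigoplus_\gamma N_\gamma\oplus\bigoplus_{i=1}^\tau\cO n_i\,,\qquad f(n_i)=\pi^{-1}w_i\,,\qquad Q_N=Q\circ f-q\,,
\]
where $q$ is the orthogonal sum of the $q_\gamma$ and the zero form on the $n_i$. The lattice $f(N)\subseteq FL$ is admissible, and $q$ takes values in $\fb$. So $N$ is admissible of rank $k$.

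For $n\in N$ put $y(n)=n+f(n)\in FE$, where $E=L\perp N^-$. Then
\[
Q(l+y(n))=Q(l)+b(l,f(n))+q(n)\qquad(l\in FL)\,.
\]
Extend $\mu_t$ to a norm $\nu$ on $FE$ as follows. Give weight $s_\gamma$ to $y(n)$, for $n$ in a basis of $N_\gamma$. Give weight $t+\veps$ to $r_i=\pi y(n_i)=w_i+\pi n_i$. By \eqref{pair} and \eqref{W}, $\nu$ is a gauge. The part of $\gr FE$ with degrees in $\gamma$ is $B_\gamma$ if $\gamma\in S_t$. Otherwise it is the anisotropic space $V_\gamma$. All these parts lie in $G(E,\nu,t)$.

The remaining vectors of the splitting basis are the $r_i$ and the $e_l$ with $a_l>t$. They lie in $E_{>t}$, and they are independent modulo $\fm E$ by the choice of the $w_i$. So \eqref{dim} shows that $G(E,\nu,t)$ has no further part, and that these vectors span the image of $E_{>t}$ in $E/\fm E$. They all lie in $L+\fm E$. Hence
\[
h(\nu,t)=\sum_{\gamma\in S_t}i(B_\gamma)<k=d(\nu,t)\,.
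\]
By Lemma~\ref{obs}, $N$ is not represented by $L$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{nondeg}
By Lemma~\ref{obs}, the lattice $N$ just constructed remains admissible and unrepresented if we add to its form any form with coefficients of valuation $>t$. In this way its discriminant can be made nonzero (its half-discriminant, if $k$ is odd). So it is enough to test universality with nondegenerate lattices.
\end{remark}

\begin{remark}\label{sharp}
In Theorem~\ref{main}, one cannot replace (M) by the assumption that $F$ is henselian. Let $F_0$ be the maximal unramified extension of $\Q_2$, and let $F$ be generated over $F_0$ by a compatible system of roots $2^{1/n}$, $n\ge1$. Then $\Gamma=\Q$ and $\kappa$ is algebraically closed.

The lattice with form $x^2$ has an adapted basis. For $j=0$ it has $\tau_t=0$ for all $t$. It satisfies \eqref{crit} with $k=1$, because all binary spaces over $\kappa$ are isotropic. But it does not represent $-1$, since every $X^n-2$ stays irreducible over $F_0(\sqrt{-1})$.
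\end{remark}

\section{Classification over special residue fields}\label{sec5}

\begin{proof}[Proof of Theorem~$\ref{num}$]
Fix $t\ge j$. Put $u_\gamma=u-\dim Z_\gamma$ in the first case of the theorem, and $u_\gamma=u$ in the second.

Let $A$ be an anisotropic space whose polar radical contains a copy of $Z_\gamma$. We claim that $A$ lies in an anisotropic space of dimension $u_\gamma$ with the same property. In the first case, embed $A$ in a nonsingular anisotropic space of dimension $u$ and take the orthogonal space of $Z_\gamma$. In the second case, anisotropic spaces have zero polar form and correspond to $\kappa^2$-subspaces of $\kappa$, so the claim is clear.

Let $B$ be as in the definition of $\omega_\gamma(a)$. It is an orthogonal sum of its radical, hyperbolic planes and an anisotropic space $A$. The space $Z_\gamma$ projects injectively to $A^\perp$, so $\dim A\le u_\gamma$. Hence $2\,i(B)\ge\dim B-u_\gamma$. Also $i(B)\ge i(V_\gamma)$.

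The larger of these two lower bounds for $i(B)$ is attained. Indeed, one can first enlarge the anisotropic part of $V_\gamma$ as in the claim, and then add hyperbolic planes and at most one zero line. Writing $x^+=\max(x,0)$, we obtain
\[
\omega_\gamma(a)=i(V_\gamma)+\big\lceil(a-\delta_\gamma)^+/2\big\rceil\,,\qquad\delta_\gamma=u_\gamma-\dim V_\gamma+2\,i(V_\gamma)\ge0\,.
\]

By Lemma~\ref{low}~(1), $h_t=\sum_{S_t}i(V_\gamma)$. So the least value of the left side of \eqref{crit} is
\[
h_t+\big\lceil(k-\tau_t-\delta)^+/2\big\rceil\,,\qquad\delta=\sum_{\gamma\in S_t}\delta_\gamma\,,
\]
where $\delta=\infty$ if $S_t$ is infinite. This value is at least $k$ if and only if $h_t\ge k$ or $2h_t-\delta\ge k+\tau_t-1$. The theorem follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{local}$]
Fix an adapted basis. Its weights are $\ge0$ by Lemma~\ref{low}~(1). Since the residue spaces are nondefective, induction on $s$ gives $L_s=\{x\in L\mid\mu(x)\ge s\}$. Thus $V^t_{s+2\Z}=V_s$ for $s\in\{t-1,t\}$, and $Z^t_{s+2\Z}$ is the image $Z_s$ of $\{z\in L_s\mid v(b(z,L))>s\}$.

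Over a finite field, a nondefective space has a nonzero polar radical exactly when the characteristic is $2$ and the dimension is odd. The polar radical is then an anisotropic line. It follows that $\rho_s=\dim V_s+\dim Z_s$.

Apply Theorem~\ref{num} with $u=2$. At $t=j$ the condition is $\rho_j\ge k+1$, which is automatic if $h_j\ge k$. At $t>j$ with $h_t<k$ it is
\begin{equation}\label{withtau}
\rho_t+\rho_{t-1}-\tau_t\ge k+3\,.\tag{$*$}
\end{equation}
So the stated conditions are necessary. Assume that they hold. We must prove \eqref{withtau} when $t>j$, $h_t<k$ and $\tau_t>0$.

Take $w\in W_t$ outside $\fm L+L_{t+1}$, with $Q(\pi^{-1}w)\in\cO$. Let $m\le t$ be the largest integer with $w\in\fm L+L_m$. By Lemma~\ref{low}~(3), $m\ge j+1$. The leading term of $w$ lies in a polar radical, so it is anisotropic. Hence $\mu(w)=v(Q(w))\ge2$, and $m\ge2$. We now have
\[
\rho_{m-1}+\rho_{m-2}\ge k+3\,.
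\]
If $m-1>j$, this holds because $h_{m-1}\le h_t<k$. If $m-1=j$, then $j\ge1$, and $Q(L)+\fm^j=\cO$ gives $\rho_{j-1}\ge2$.

Next we show that $\rho_{m-2}\le\dim V_m-1$. Multiplication by $\pi$ embeds $V_{m-2}$ in $V_m$. Write $w=\pi x+y$ with $x\in L$ and $y\in L_m$. By the choice of $m$, the class $\bar y\in V_m$ is not in $V_{m-2}$. This suffices if $Z_{m-2}=0$.

Otherwise let $z\in L_{m-2}$ give a generator of $Z_{m-2}$, with $v(b(z,L))>m-2$. Both $b(\pi z,w)$ and $b(\pi z,\pi x)$ have valuation $>m$. So the space $V_{m-2}+\kappa\bar y$ has a nonzero polar radical. Its dimension is even, so it cannot be all of $V_m$. The inequality follows in this case too.

Finally, using $\rho_{m-1}\le\dim V_{m-1}+1$ and Lemma~\ref{dual}~(2), we get
\[
k+3\le\dim V_m+\dim V_{m-1}\le\dim V_t+\dim V_{t-1}\le\rho_t+\rho_{t-1}-\tau_t\,.\qedhere
\]
\end{proof}

\begin{remark}
If $\operatorname{char}\kappa\ne2$, any orthogonal basis of $L$ is adapted, with $a_i=v(Q(e_i))$. The space $V_\gamma^t$ is then the sum of the rescaled reductions of the Jordan components whose scale has valuation $\le t$ and in $\gamma$. Since $Z^t_\gamma=0$ and $\tau_t=0$, Theorem~\ref{main} is a criterion in terms of Jordan splittings over every non-dyadic henselian valuation ring.
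\end{remark}

Our last example shows that $\tau_t$ cannot be removed in higher rank, even for ordinary $k$-universality and a finite residue field.

\begin{example}
Let $F=\mathbb F_2((X))((Y))$ with its valuation of rank two. Thus $\Gamma=\Z^2$, $\fm=X\cO$ and $\kappa=\mathbb F_2$. Let $j=0$, and let $L$ be the orthogonal sum of $r$ copies of $H$ and the lattice with form
\[
x_1^2+Y^2x_1x_2+Xx_2^2+Yx_3^2
\]
in a basis $e_1,e_2,e_3$. The standard basis is adapted, with weight $0$ on $H^r$ and weights $0$, $v(X)$, $v(Y)$ on $e_1,e_2,e_3$. We have $h_t=r$ for all $t\ge0$.

The spaces $Z^t_\gamma$ are spanned by $\bar e_1$ for $t<4v(Y)$, by $\bar e_2$ for $v(X)\le t<4v(Y)-v(X)$, and by $\bar e_3$ for $t\ge v(Y)$. Any $w\in W_t$ with $Q(w)\in\fm^2$ lies in $\fm L+\cO e_3$, and $X^{-1}e_3$ spans an integral lattice. So $\tau_t=1$ for $t\ge v(Y)$, and $\tau_t=0$ otherwise.

For $t<v(Y)$, the sum in Theorem~\ref{num} is at least $2r-4$. For $t\ge v(Y)$ all four classes lie in $S_t$, and the least value of the sum is $(2r+3)+1-8=2r-4$. Hence $L$ is $k$-universal if and only if
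\[
k\le\max(r,\,2r-4)\,.
\]
Omitting $\tau_t$ would give $\max(r,2r-3)$, which is wrong for $r\ge4$.
\end{example}

\end{document}
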